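\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{An optimal two-way algorithm for the entanglement problem of many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a randomized algorithm that takes a state of $n$ particles of fixed
local dimension and returns either an entanglement witness for it, or a fully
separable state that no LOCC measurement distinguishes from it with bias above
$\eps$. For $2^{-n}\le\eps\le1/2$ the running time is $(\log(n/\eps))^{O(n)}$,
whereas the best earlier bound was $n^{O(n)}$. We prove a matching lower bound
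under the gap exponential time hypothesis. At constant $\eps$ the complexity in
terms of the total dimension $D$ is therefore $D^{\Theta(\log\log\log D)}$.
The lower bound also applies to the trace distance.
\end{abstract}

\maketitle

Deciding whether a density matrix is entangled is one of the basic
computational tasks of quantum information theory. The hierarchy of Doherty,
Parrilo and Spedalieri \cite{DPS} detects every entangled state at some finite
level. Hulpke and Bru{\ss} \cite{HB} combined it with a search through a dense
set of product states. This gave a two-way algorithm for bipartite states,
designed to stop on every input and to be inconclusive only near the border of
the separable set. They gave no bound on its running time. When the local
dimension grows, the problem is NP-hard \cite{Gurvits}. In this Letter we
consider a growing number of particles of fixed dimension, and determine how
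much time a two-way test needs.

The task is the following. A state of $n\ge2$ particles, each of dimension
$d$, is \emph{separable} if it is a mixture of products of $n$ one-particle
states. The input is a rational density matrix $\rho$ of dimension $D=d^n$.
We measure the border region by the LOCC distance \cite{MWW},
\begin{equation*}
 d_{\rm L}(\rho,\sigma)=\sup_M\Tr[M(\rho-\sigma)].
\end{equation*}
Here $M$ runs over the accepting operators of all protocols built from local
operations and any finite number of rounds of classical communication. This
distance is at most the trace distance. A two-way algorithm must either detect
that $\rho$ is entangled or find a separable state within distance $\eps$ of
it. We write $L=\log_2(n/\eps)$.

To our knowledge, no earlier method improves on the time $n^{O(n)}$, even for
qubits and constant $\eps$. Brand\~ao and Christandl \cite{BC} showed that
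symmetric extensions take time $(n/\eps)^{O(n)}$, and the algebraic approach
of Harrow, Natarajan and Wu \cite{HNW} takes $n^{O(n)}\poly\log(1/\eps)$.
Both work in trace distance. De Finetti theorems for one-way LOCC
\cite{oneway}, recently extended to general LOCC \cite{full}, greatly improve
the dependence on $d$. They use a number of copies of each particle that grows
polynomially with $n$, so they do not help for fixed $d$. Bernasconi and
Malavolta \cite{BM} achieve time $\poly(D)$ at constant Hilbert--Schmidt
distance. In that distance, however, every state of purity below $\eps^2$ is
$\eps$-close to the maximally mixed state.

We show that time $L^{O(n)}$ suffices (Theorem 1) and, under a standard
hypothesis, is necessary (Theorem 2). At constant $\eps$ this lowers the cost
from $D^{O(\log\log D)}$ to $D^{O(\log\log\log D)}$, and it shows that the
result of \cite{BM} cannot be extended to the LOCC or trace distance. The idea
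of the algorithm is that an LOCC protocol cannot tell a product state from a
random classical description of $O(n)$ bits. From nine such descriptions one
obtains a polynomial of degree $O(L)$ that approximates the acceptance
probability near that state. Polynomials of such low degree can be maximized
in time $L^{O(n)}$.

We begin with the classical description. Until Theorem 1, $C$ and all implied
constants depend only on $d$. Put $m=d^2-1$ and fix rational states
$\omega_0,\dots,\omega_m$ that form a basis of the Hermitian matrices. For
$x\in\mathbb R^m$ let $\tau(x)=\omega_0+\sum_ax^a(\omega_a-\omega_0)$. The
set $X=\{x:\tau(x)\ge0\}$ is compact and convex, and contains $0$ and the unit
vectors $e_a$. For $x=(x_1,\dots,x_n)$ we write $\tau(x)=\bigotimes_i\tau(x_i)$.

A \emph{cell} $c$ of level $|c|=k\ge1$ is a half-open cube of the grid
$2^{-k-k_0}\mathbb Z^m$ that meets $X$. The constant $k_0\ge0$ is chosen so
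that $\|\tau(x)-\tau(x')\|_\infty\le2^{-k}/d$ within each such cell. There are
$2^{O(k)}$ cells of level $k$, and they can be listed in time $2^{O(k)}$. The
one containing $x$ is called $c_k(x)$.

An LOCC protocol is a finite rooted tree. At each inner node one party applies
an instrument and announces the outcome, which selects a child. Each leaf
accepts or rejects. Then $M=\sum_{t}\bigotimes_iA_i(t)$, summed over the
accepting leaves, where $A_i(t)\ge0$ and $A_i({\rm root})=\id$. The function
$A_i$ obeys the following rule. At a node where party $i$ acts, its value is
the sum of its values at the children. At any other node, its value passes
unchanged to every child.

\textbf{Def. 1:}
A \emph{strategy} of party $i$ is a nonnegative real function on the nodes
that obeys the same rule. Its \emph{mass} is its value at the root.

If every party has a strategy of mass one, their product is a probability
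distribution on the leaves. A particle in the state $\tau(x)$ gives the
strategy $q_x(t)=\Tr[A_i(t)\tau(x)]$. For a single measurement, exact classical
simulations with finite expected communication are known \cite{simulation}.
We need one message that serves a whole adaptive sequence of instruments.

\textbf{Lemma 1:}
For each party there are strategies $s_c$ of mass one, indexed by the cells,
such that $q_x=\sum_{k\ge1}2^{-k}s_{c_k(x)}$ for all $x\in X$.

\textbf{Proof:}
We construct $s_c$ level by level, keeping every partial sum below $q_x$ at the
leaves. Let $|c|=k$, and let $q$ be the partial sum over the cells of lower
level that contain $c$. Its mass is $1-2^{1-k}$. At the leaves put
\begin{equation*}
 v(t)=\inf_{x\in c\cap X}q_x(t)-q(t)\ge0 .
\end{equation*}
Extend $v$ towards the root by summing over the children where the party acts,
and by minimizing over them elsewhere.

Keep only one minimizing child at each node of the second kind. Over the leaves
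that remain, $A_i$ sums to $\id$, $q$ sums to $1-2^{1-k}$, and $v$ sums to
$v({\rm root})$. Replacing each infimum by the value at one fixed point of
$c\cap X$ changes it by at most $2^{-k}\Tr A_i(t)/d$. Hence
$v({\rm root})\ge1-2^{-k}-(1-2^{1-k})=2^{-k}$.

Now place mass $2^{-k}$ at the root, and split it in proportion to $v$ wherever
the party acts. The resulting strategy is at most $v$ everywhere, and we call
it $2^{-k}s_c$. After $k$ levels the remainder of $q_x$ is a strategy of mass
$2^{-k}$, so it tends to zero. \qed

The algorithm cannot search through protocols, so we replace them by a
polytope. Identify each cell with a unit vector in the space of summable
functions on cells, and define
\begin{equation*}
 \kappa_x=\sum_{k\ge1}2^{-k}c_k(x),\qquad
 \lambda_x=\kappa_0+\sum_ax^a(\kappa_{e_a}-\kappa_0).
\end{equation*}
Thus $\kappa_x$ is a probability distribution, and $\lambda_x$ is affine in
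$x\in\mathbb R^m$. In the norm $\|v\|_*=\sum_c(3/2)^{|c|}|v_c|$ we have
$\|\kappa_x\|_*=3$. Fix an integer $C_0\ge m+\sup_X\|\kappa_x-\lambda_x\|_*$.

Let $B=\beta n$ and $\gamma=(2/3)^B$. The integer $\beta$ is so large that
each of the finitely many errors of the form $C^n\gamma$ below is at most
$2^{-n}/8$. For a string $\alpha$ of cells, $|\alpha|$ is the sum of the
levels. Functions of $n$ cells are extended multilinearly, and $G(\alpha;v)$
means that $v$ is inserted at one site and $\alpha$ at the others.

\textbf{Def. 2:}
A \emph{table} is a function $G$ of $n$ cells with values in $[0,1]$ that
vanishes when the total level exceeds $B$, and satisfies
\begin{equation}
 |G(\alpha;\kappa_x-\lambda_p)|\le C_0\gamma\,(3/2)^{|\alpha|}
 \label{table}
\end{equation}
for all sites, all $\alpha$ and all $x\in X$. Here $p$ is the lowest corner of
$c_B(x)$. We put $f_G(x)=G(\lambda_{x_1},\dots,\lambda_{x_n})$ and define the
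Hermitian operator $M_G$ by $\Tr[M_G\tau(x)]=f_G(x)$.

Condition (\ref{table}) depends on $x$ only through $c_B(x)$, and there are
$2^{O(n)}$ strings with $|\alpha|\le B$. So the tables form an explicit
rational polytope with $2^{O(n)}$ variables and constraints.

\textbf{Lemma 2:}
(a) For every table $G$, every $x\in X$ and all complex vectors $v_j$, with
$\kappa_x-\lambda_x$ inserted at site $i$,
\begin{equation*}
 |G(v_1,\dots,\kappa_x-\lambda_x,\dots,v_n)|
 \le C\gamma\prod_{j\ne i}\|v_j\|_* .
\end{equation*}
(b) For every table, $-1/2\le f_G\le3/2$ on $X^n$, and $\|M_G\|_2\le C^n$.\\
(c) Every LOCC operator $M$ satisfies $\|M-M_G\|_2\le2^{-n}/8$ for some
table $G$.

\textbf{Proof:}
We have $|G(\alpha;\lambda_x-\lambda_p)|\le m2^{-B}\le m\gamma$. Adding this to
(\ref{table}) and summing over $\alpha$ gives (a).

Replacing $\lambda_{x_i}$ by $\kappa_{x_i}$ one site at a time shows that
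$f_G$ is within $C^n\gamma$ of a number in $[0,1]$. Moreover, expanding an
operator $Y$ in the basis dual to the products of the $\omega_a$ gives
\begin{equation}
 \|Y\|_2\le C^n\max_{x\in X^n}|\Tr[Y\tau(x)]| .
 \label{dual}
\end{equation}
This proves (b).

For (c), let $F(c_1,\dots,c_n)\in[0,1]$ be the acceptance probability under
the strategies of Lemma 1. Since $q_x$ is affine in $x$, both $\kappa_x$ and
$\lambda_x$ yield the strategy $q_x$. Hence $F(\alpha;\kappa_x-\lambda_x)=0$
and $F(\lambda_{x_1},\dots,\lambda_{x_n})=\Tr[M\tau(x)]$. Let $G$ agree with
$F$ up to total level $B$ and vanish above it. Every deleted string $\alpha'$
has $\gamma(3/2)^{|\alpha'|}\ge1$. Therefore
\begin{equation*}
 |G(\alpha;\kappa_x-\lambda_x)|\le
 \gamma(3/2)^{|\alpha|}\|\kappa_x-\lambda_x\|_* ,
\end{equation*}
which implies (\ref{table}). In the same way
$|f_G(x)-\Tr[M\tau(x)]|\le C^n\gamma$, and (\ref{dual}) gives the claim. \qed

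Next we lower the degree of $f_G$. A \emph{sketch} is a list
$u=(u_1,\dots,u_n)$ in which each $u_i$ is the average of nine cells. Its
\emph{weight} is the total level of these $9n$ cells. For an integer $K$ let
\begin{equation*}
 P_u(y)=\sum_{S\subseteq[n],\ |S|\le K}
 G\big((u_i)_{i\notin S},\,(\lambda_{y_i}-u_i)_{i\in S}\big).
\end{equation*}
This polynomial in $y\in\mathbb R^{mn}$ has degree at most $K$. To analyze it
we combine Taylor truncation, as in \cite{Barvinok}, with the Efron--Stein
decomposition \cite{OD}. Put $R=1/(4mn)$.

\textbf{Lemma 3:}
For every table $G$ and every $x\in X^n$ there is a sketch $u$ of weight at
most $72n$ such that $|f_G(y)-P_u(y)|\le2^{3-K}$ whenever
$\|y-x\|_\infty\le R$.

\textbf{Proof:}
Draw all cells independently, those of site $i$ from $\kappa_{x_i}$. Put
$v_i=u_i+w(\lambda_{y_i}-u_i)$ and $g_y(w)=G(v_1,\dots,v_n)$. Then
$g_y(1)=f_G(y)$, and $P_u(y)$ is the sum of the coefficients of
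$w^0,\dots,w^K$ in $g_y$. By Cauchy's estimate, $|f_G(y)-P_u(y)|$ is at most
$2^{-K}$ times the mean of $|g_y|$ on the circle $|w|=2$.

Fix $w$ on this circle and write
\begin{align*}
 v_i&=a_i+w(\lambda_{y_i}-\lambda_{x_i})+w(\lambda_{x_i}-\kappa_{x_i}),\\
 a_i&=\kappa_{x_i}+(1-w)(u_i-\kappa_{x_i}).
\end{align*}
With or without its last term, $v_i$ has norm at most $C+3\|u_i\|_*$. These
bounds are independent and have constant mean. By Lemma 2(a), dropping all the
last terms changes $\E\sup_y|g_y(w)|$ by at most $C^n\gamma\le1$.

Now let $H$ be a bounded function of the cells at some of the sites. Let
$H=\sum_IH_I$ be its orthogonal decomposition under the product of the
$\kappa_{x_i}$. The component $H_I$ depends only on the sites in $I$ and has
mean zero in each of them. Then $H(a)=\sum_I(1-w)^{|I|}H_I(u)$. Each $H_I(u)$
is an average of $9^{|I|}$ terms, and all these terms, over all $I$, are
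mutually orthogonal. Since $|1-w|\le3$,
\begin{equation}
 \E|H(a)|^2=\sum_I\frac{|1-w|^{2|I|}}{9^{|I|}}\,\E H_I^2\le\sup H^2 .
 \label{es}
\end{equation}

Finally, expand in the terms $w(\lambda_{y_i}-\lambda_{x_i})$. A set $S$ of
sites contributes $m^{|S|}$ summands. Each has a coefficient of modulus at most
$(2R)^{|S|}$, multiplied by some $H(a)$ that does not depend on $y$. This $H$
is $G$ with a vector $\kappa_{e_j}-\kappa_0$ inserted at each site of $S$, so
$|H|\le2^{|S|}$. From (\ref{es}) we get
\begin{equation*}
 \E\sup_y|g_y(w)|\le1+(1+4mR)^n<4 .
\end{equation*}
By Markov's inequality the error exceeds $2^{3-K}$ with probability at most
$1/2$. The mean weight is $18n$, so the weight exceeds $72n$ with probability
at most $1/4$. Hence a suitable sketch exists. \qed

Far from $x$ the polynomial $P_u$ may be a poor approximation, so its global
maximum is of no use. We therefore isolate the maximum of $f_G$ by a random
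linear term, as in \cite{MVV}, and inspect all components of the superlevel
sets.

We use the following result \cite{BPR}. Take two rational polynomials of
degree at most $K\ge2$ in $k$ variables. In time $K^{O(k)}$ times a polynomial
in their bit size, one can compute finitely many algebraic points that meet
every connected component of every set on which both signs are prescribed.
These points can be approximated to $j$ digits at an extra factor $\poly(j)$.

\textbf{Lemma 4:}
Given a rational table $G$ and $2^{-n-2}\le\delta\le1/4$, one can compute a
point $y\in X^n$, whose coordinates have $O(n)$ binary digits, such that
$f_G(y)\ge\max_{X^n}f_G-\delta$ with probability at least $1/2$. The time is
$(\log(n/\delta))^{O(n)}$ times a polynomial in the input length.

\textbf{Proof:}
The maximum is attained on the set $X_0$ of pure product states, which is the
real zero set of the quartic $\sum_i\|\tau(x_i)^2-\tau(x_i)\|_2^2$. Let the
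integer $b$ bound the coordinates on $X$. Put $r=R/2$, let $J$ be the least
power of two above $8bmn/r$, and put $h=\delta/(8bmnJ)$ and $\zeta=hr/4$.
Choose the $mn$ coordinates of $\xi$ independently and uniformly from
$\{h,2h,\dots,Jh\}$. Let $\varphi(x)=f_G(x)+\xi\cdot x$ have its maximum
$\Phi$ on $X_0$ at $x^*$. Note that $|\xi\cdot x|\le\delta/8$.

Regard $\Phi$ as a function of one coordinate $t$ of $\xi$. It is convex, with
slopes in $[-b,b]$. If $x\in X_0$ and $\varphi(x)\ge\Phi(t)-\zeta$, the
corresponding coordinate of $x$ lies between
\begin{equation*}
 \frac{\Phi(t)-\Phi(t-h)-\zeta}{h}\quad\text{and}\quad
 \frac{\Phi(t+h)-\Phi(t)+\zeta}{h}.
\end{equation*}
This interval has length $r/2$ plus an increment of the difference quotient.
The $J$ possible increments are nonnegative and add up to at most $2b$. So the
length exceeds $r$ with probability at most $4b/(Jr)\le1/(2mn)$. With
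probability at least $1/2$, therefore, every $x\in X_0$ with
$\varphi(x)\ge\Phi-\zeta$ has $\|x-x^*\|_\infty\le r$. Assume this from now on.

Choose $K=O(\log(n/\delta))$ with $2^{3-K}\le\zeta/8$. Go through the
$2^{O(n)}$ sketches $u$ of weight at most $72n$, and through all multiples
$\theta$ of $\zeta/4$ in $[-3,3]$. For each pair, compute a point in every
component of
\begin{equation*}
 Y=\{y\in X_0:\ P_u(y)+\xi\cdot y\ge\theta\}.
\end{equation*}
Consider the sketch that Lemma 3 provides for $x^*$, together with a threshold
$\theta\in[\Phi-\zeta/2,\Phi-\zeta/4]$. Then $x^*\in Y$. Every $y\in Y$ within
distance $R$ of $x^*$ has $\varphi(y)\ge\Phi-\zeta$, and so is within distance
$R/2$. The component of $x^*$ consequently consists of such points, and one of
the computed points has $f_G(y)\ge\max f_G-\delta/2$.

By Lemma 2(b), the partial derivatives of $f_G$ are at most $2$ in modulus on
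$X^n$. Replace each computed point by a dyadic point of $X^n$ within
$\delta/(4mn)$ in every coordinate. This loses at most $\delta/2$. Evaluate
$f_G$ exactly at all these points and return the best one. \qed

We can now state the two-way algorithm $\mathcal A$. Let $\Gamma=C^n$ be the
bound of Lemma 2(b), and put $\eta=\eps/8$ and
$j_{\max}=\lceil16\Gamma^2/\eps^2\rceil$. In round $j=1,\dots,j_{\max}$:\newline
1. Find a table for which $M_j=M_G$ maximizes
\begin{equation*}
 \sum_{l<j}\Tr[M_G(\rho-\sigma_l)]-\frac{\|M_G\|_2^2}{2\eta}.
\end{equation*}
2. Apply Lemma 4 to this table with $\delta=\eps/4$, repeating it
$D+\lceil\log_2j_{\max}\rceil$ times. Let $\sigma_j$ be the best product state
found.

The algorithm stops in one of two ways:\newline
a) If $\Tr[M_j(\rho-\sigma_j)]>\eps/4$, it reports that $\rho$ is entangled and
returns $W=(\Tr[M_j\sigma_j]+\eps/4)\id-M_j$.\newline
b) If this never happens, it returns the average $\sigma$ of all the
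$\sigma_j$, together with this decomposition.

\textbf{Theorem 1:}
Let $d$ be fixed and $2^{-n}\le\eps\le1/2$. Algorithm $\mathcal A$ runs in time
$L^{O(n)}$ times a polynomial in the input length. In case b) the separable
state $\sigma$ always satisfies $d_{\rm L}(\rho,\sigma)\le\eps$. In case a) we
have $\Tr[W\rho]<0$. The probability of returning a $W$ that is negative on
some separable state is at most $2^{-D}$.

\textbf{Proof:}
There are $2^{O(n)}$ rounds. Step 1 is a convex quadratic program of size
$2^{O(n)}$, which can be solved exactly in polynomial time \cite{KTK}. The bit
sizes do not accumulate, because the $\sigma_l$ have a fixed precision. Lemma 4
then gives the time bound. Except with probability $2^{-D}$, every $\sigma_j$
is optimal up to $\eps/4$, which proves the statement on $W$.

Step 1 is the rule ``follow the regularized leader''. For linear gains
$\Tr[Mg_j]$ on a convex set with $\|M\|_2\le\Gamma$, its total gain falls
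short of that of any fixed $M$ by at most
$\Gamma^2/(2\eta)+\eta\sum_j\|g_j\|_2^2$ \cite{SS}. Here $g_j=\rho-\sigma_j$
and $\|g_j\|_2^2\le2$. In case b), every table thus satisfies
\begin{equation*}
 \Tr[M_G(\rho-\sigma)]\le\frac\eps4+\frac{\Gamma^2}{2\eta j_{\max}}+2\eta
 \le\frac{3\eps}4 .
\end{equation*}
By Lemma 2(c), passing to an LOCC operator adds at most $\eps/4$. \qed

We turn to the lower bound. It is enough to treat qubits, since a qubit can be
embedded in a larger particle and recovered by a local channel. We assume the
randomized \emph{gap exponential time hypothesis} (Gap-ETH) \cite{GapETH}. It
asserts that for some constants $\Delta,\mu,c_0>0$ no randomized algorithm
solves the following problem in time $2^{c_0N}$. The input is a 3-CNF formula
with $N$ clauses, in which each variable occurs at most $\Delta$ times. One must
decide whether it is satisfiable, or whether every assignment violates at least
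$\mu N$ clauses. In the second case we call the formula \emph{far from
satisfiable}. Implied constants may now depend on $\Delta$ and $\mu$.

Our state will be a mixture of product states that encode satisfying
assignments. Each qubit has to carry a growing number of bits, and the mixture
has to be computable without knowing an assignment. For the second requirement
we use the bivariate secret sharing of \cite{BGW}, as in the zero-knowledge
proofs of \cite{IKOS}. Simulability was used in a similar spirit for the
consistency of local density matrices in \cite{BG}. We refer to variables and
clauses jointly as \emph{items}.

\textbf{Lemma 5:}
There are constants $T$ and $A$ such that each item can be given $T$ symbols,
from an alphabet of size $A$, and $O(1)$ checks, with the following
properties. A check involves either two symbols of its item, or one symbol
each from a clause and its variables.\newline
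(a) For any values of the symbols, some assignment satisfies every clause
whose own checks and whose variables' checks all hold.\newline
(b) Call a set $J$ of symbols \emph{thin} if it contains at most eight symbols
of each item. For thin $J$ there is a distribution $\pi_J$ of their values that
obeys all checks within $J$ and is computable in time $2^{O(|J|)}\poly(N)$.
These distributions have consistent marginals. Under them, sets of items at
distance more than two in the incidence graph are independent.\newline
(c) If the formula is satisfiable, all the $\pi_J$ are marginals of one
distribution.

\textbf{Proof:}
Put $r=8(\Delta+1)$ and $T=3r+1$, and work in a fixed prime field with more
than $T$ elements. For a clause $e$, let $\phi_e$ be the product of $x_v-1$
over its positive literals and $x_v$ over its negative literals.

The symbols of an item $o$ are polynomials $U_o(j,\cdot)$ for $j=1,\dots,T$.
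They have degree at most $r$ for a variable, and at most $3r-1$ for a clause.
Each is stored as $3r$ field elements, with unused entries ignored. The checks
are $U_o(j,j')=U_o(j',j)$ and, for clauses,
\begin{equation}
 j\,U_e(j,0)=\phi_e\big((U_v(j,0))_v\big).
 \label{check}
\end{equation}

If the symmetry checks of $o$ hold, interpolation gives
$U_o(j,0)=\sum_{j'}c_{j'}U_o(j',j)$ with fixed coefficients $c_{j'}$. So
$U_o(j,0)$ is a polynomial in $j$ with the same degree bound. Call a variable
true if this polynomial equals $1$ at $j=0$. Both sides of (\ref{check}) have
degree at most $3r$, so they also agree at $j=0$. This proves (a).

To define $\pi_J$, choose each $U_v$ as a uniformly random symmetric polynomial
in two arguments, with the stated degree in each. Then choose each $U_e$ in the
same way, subject to (\ref{check}) at those $j$ whose symbol lies in $J$. For
(c), take a satisfying assignment $x$. Impose $U_v(0,0)=x_v$, and impose
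(\ref{check}) as a polynomial identity in $j$.

It remains to compare these distributions. For a set $I$ of indices put
$p(a)=\prod_{j\in I}(1-a/j)$. Suppose $|I|\le8$, and let $g$ have degree below
$3r$ and vanish on $I$. Adding
\begin{equation*}
 g(a)p(b)+p(a)g(b)-g(0)p(a)p(b)
\end{equation*}
to $U_e(a,b)$ shifts $U_e(a,0)$ by $g(a)$ and fixes the symbols indexed by $I$.
Given $U_e(\cdot,0)$, the law of those symbols therefore depends only on its
values on $I$. This gives consistency.

It also shows that $J$ involves at most $8(\Delta+1)=r$ indices of each
variable $v$, either directly or through (\ref{check}). Let $I$ be the set of
these indices. Adding a multiple of $p(a)p(b)$ changes $U_v(0,0)$ at will and
fixes the corresponding symbols. This gives (c). The other claims in (b) are
immediate from the construction. \qed

Consistency lets us define a linear functional $\tilde\E$ on sums of functions
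of thin sets, by applying $\pi_J$ to each summand. The value does not depend on
how the sum is written. Indeed, every function has a unique expansion into
terms that vanish whenever one of their arguments takes a fixed reference
value.

We now pack the symbols into qubits. Let $Q=A^k$ be large, with $Q^3\le N$,
and put $Z=2^{Q^4}$. A \emph{digit} in $\{0,\dots,Q-1\}$ stores $k$ symbols.
Colour the items with $O(1)$ colours, so that a clause and its variables all
receive different colours. Split each colour class into groups of $Qk$ items.
For every group and every $j\le T$, one \emph{block} of $2Q$ qubits holds the
$j$-th symbols of the group as $Q$ digits. The $QT$ blocks of $Q$ groups form a
\emph{register}. Incomplete groups and registers are filled with unused
variables.

There are $n=O(N/\log Q)$ qubits in total. The symbols of one item lie in
different blocks of the same register, and the symbols of one check lie in at
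most four distinct blocks.

Attach a complex variable to each qubit. In a block, call them
$z_1,\dots,z_Q$ and $y_1,\dots,y_Q$. Let $E_j$ be the coefficient of $s^j$ in
\begin{equation*}
 (1+y_1s+\dots+y_Qs^Q)\prod_{l=1}^Q(1-z_ls),
\end{equation*}
and let $E_{i,j}$ be the same coefficient with the factor $l=i$ omitted. For a
polynomial $p(z)=\sum_{j\le Q}p_jz^j$ put $p^{(i)}=\sum_jp_jE_{i,j}$. All these
expressions have degree at most one in each variable.

The \emph{block tests} are $E_1,\dots,E_Q$ and $\chi^{(1)},\dots,\chi^{(Q)}$,
where $\chi(z)=\prod_{a=0}^{Q-1}(z-a)$. Let $\ell_a$ be the Lagrange
polynomials for the digits. The \emph{test of a check} is the sum, over all
violating choices of its digits, of the product of the corresponding
$\ell_a^{(i)}$. Altogether there are $O(N)$ tests. Each has degree at most one
in each variable, and coefficients of total modulus at most $Z$.

The \emph{honest values} of a block are its digits $z_i$, together with their
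complete homogeneous symmetric polynomials $y_j\le(4Q)^Q$.

\textbf{Lemma 6:}
At honest values the block tests vanish, and the test of a check is the
indicator that the check is violated. Conversely, if all tests of a block have
modulus at most $1/Z$, then each $z_i$ is within $1/4$ of a digit. If this
holds in all blocks of a check, and its test has modulus at most $1/Z$, then
these digits obey the check.

\textbf{Proof:}
We have $E_{i,0}=1$ and $E_{i,j}=z_iE_{i,j-1}+E_j$. At honest values all $E_j$
with $1\le j\le Q$ vanish. Then $p^{(i)}=p(z_i)$, which gives the first claim.

The coefficients of $\chi$ and of each $\ell_a$ have total modulus at most
$Q^Q$. If all $|E_j|\le1/Z$, the recursion shows for these polynomials that
\begin{equation*}
 |p^{(i)}-p(z_i)|\le Q^{Q+1}\max(1,|z_i|)^{Q-1}/Z .
\end{equation*}
For $|z_i|\ge2Q$ we have $|\chi(z_i)|\ge(|z_i|/2)^Q$, which contradicts
$|\chi^{(i)}|\le1/Z$. Thus $|z_i|<2Q$ and $|\chi(z_i)|\le Q^{O(Q)}/Z$. All but
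one of the factors of $\chi(z_i)$ have modulus at least $1/2$, so $z_i$ is
within $Q^{O(Q)}/Z$ of a digit. A bound of the same form then holds for the
difference between the test of a check and its indicator. \qed

The next lemma removes from a register everything that involves more than
eight blocks, while keeping it separable. Label the basis vectors of the
register by the sets $S$ of qubits in the state $\ket1$. Let $V$ be the
unnormalized pure state with factors $\ket0+z\ket1$, where $z$ runs over the
honest values of all its variables. For large $Q$ the entries of $V$ have
total modulus at most $Z$.

Let $V'$ arise from $V$ by deleting every entry $(S,S')$ for which $S\cup S'$
meets more than eight blocks. Call $S$ \emph{light} if it meets at most four
blocks, and let $\Pi$ project onto the light basis vectors.

\textbf{Lemma 7:}
For $t\ge1$, put $\nu=t^{-1}\Pi+t^9(\id-\Pi)$. Then $V'+Z\nu$ is a nonnegative
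combination of product states.

\textbf{Proof:}
The operator $V$ is a product, and nonnegative diagonal operators are
separable. A deleted diagonal entry is not light, so it is covered by the same
multiple of $\nu$. It therefore suffices to show that
$\nu\pm(\ket S\bra{S'}+\ket{S'}\bra S)$ is separable for each deleted pair
$S\ne S'$.

Mark nine qubits of $S\cup S'$ in different blocks, and form a product vector
as follows. Where $S$ and $S'$ agree, take their common basis state. Where they
differ, take $\ket0+\ket1$ on an unmarked qubit and
$t^{-1/2}\ket0+t^{1/2}\ket1$ on a marked one. In each of these factors, multiply
the component that belongs to $S'$ by a phase $e^{i\theta_l}$. Average the
projector over all phases with $\sum_l\theta_l$ fixed at $0$, or at $\pi$
(modulo $2\pi$).

The only off-diagonal terms that survive are
$\pm(\ket S\bra{S'}+\ket{S'}\bra S)$. Every diagonal entry is at most $t^9$. In
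a light basis vector at least five marked qubits are in the state $\ket0$, so
its entry is at most $t^{4-5}$. The diagonal is thus at most $\nu$. \qed

Set $t=Z^{10}$ and $\eta=Z^{-47}$, and let $F$ apply ${\rm diag}(1,\eta)$ to
every qubit of the register. The register has dimension at most $Z$, so the
trace of $F(V'+Z\nu)F$ is at most $1+Z^{-9}+2Z^{-2}\le1+1/Z$. Hence
\begin{equation*}
 \sigma=(1-1/Z)\,F(V'+Z\nu)F+p\,\ket{1\cdots1}\bra{1\cdots1}
\end{equation*}
is a separable state for a suitable $p\ge0$. It is a sum of terms that each
depend on the contents of at most eight blocks. With one such factor
$\sigma_s$ for each register $s$, we may therefore define
\begin{equation*}
 \rho=\tilde\E\bigotimes_s\sigma_s .
\end{equation*}

\textbf{Lemma 8:}
For large $Q$, the rational Hermitian matrix $\rho$ has trace one and is
computable in time $2^{O(n)}$. If the formula is satisfiable, then $\rho$ is a
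separable state. If the formula is far from satisfiable and $\rho\ge0$, then
every separable state $\sigma$ has
\begin{equation}
 d_{\rm L}(\rho,\sigma)\ge\max\big\{2^{-Q^6},\ 1-2^{Q^6}/N\big\}.
 \label{gap}
\end{equation}

\textbf{Proof:}
There are $2^{O(n)}$ ways to select at most eight blocks in every register.
Each selection involves $O(nk/Q)=O(n)$ symbols, so Lemma 5(b) gives the time
bound. Separability follows from Lemma 5(c).

Now let the formula be far from satisfiable, and let $\rho\ge0$. For a test
$g=\sum_Sg_S\prod_{l\in S}z_l$, where $z_l$ now runs over variables of both
kinds, put $\ket g=\sum_Sg_S\eta^{-|S|}\ket S$. This vector lives on the at
most four registers that $g$ involves. With $\ket\emptyset_s$ the all-zero
state of register $s$, define
\begin{equation*}
 H=\sum_g\ket g\bra g+Z^{-2}\sum_s\big(\id-\ket\emptyset\bra\emptyset_s\big).
\end{equation*}

We first bound $\Tr[H\rho]$. On the basis vectors that occur in $\ket g$, the
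operator $V'$ agrees with $V$, and $Z\nu$ equals $Z^{-9}\id$. The relevant
entries depend on at most four blocks, so $\tilde\E$ is a true expectation on
them. The term of $\bra g\rho\ket g$ that contains only factors $V$ is a
multiple of the mean of $g^2$ at honest values. It vanishes by Lemmas 5(b) and
6. Each of the at most $15$ other terms is at most $Z^2\cdot Z^3\cdot Z^{-9}$.
Also $\bra\emptyset\sigma_s\ket\emptyset\ge1-1/Z$. Thus
$\Tr[H\rho]=O(NZ^{-3})$.

Next take any pure product state. Call a register \emph{bad} if its squared
overlap with $\ket\emptyset$ is below $1/2$. In the other registers, each qubit
is proportional to $\ket0+\eta z\ket1$ for some complex $z$. Call a test
\emph{failed} if none of its registers is bad and $|g(z)|>1/Z$. Every bad
register and every failed test contributes at least $Z^{-2}/16$ to
$\langle H\rangle$.

Discard a clause if it, or one of its variables, is stored in a register that
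is bad or is involved in a failed test. Each bad register or failed test
accounts for $O(Q^3)$ discarded clauses. By Lemmas 6 and 5(a), one assignment
satisfies all the remaining clauses. So at least $\mu N$ clauses were
discarded, and for large $Q$
\begin{equation}
 \langle H\rangle=\Omega(NZ^{-2}Q^{-3})\ge\Tr[H\rho]+NZ^{-3}.
 \label{energy}
\end{equation}

Finally, measure every qubit in an independent random Pauli basis. If the
resulting projectors are $\psi_l$, the statistic
$\hat H=\Tr[H\bigotimes_l(3\psi_l-\id)]$ is an unbiased estimator of
$\langle H\rangle$ \cite{HKP}. It is a sum of $O(N)$ terms. Each depends on at
most four registers and, since $|S|\le8Q$ in every test, has modulus at most
$2^{O(Q^5)}$. Accepting with a probability that is affine in $\hat H$ and using
(\ref{energy}) gives the first bound in (\ref{gap}).

In a product state, each term is independent of all but $\poly(Q)$ others. By
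Lemma 5(b) the same is true in $\rho$. In both cases the variance of $\hat H$
is at most $N2^{O(Q^5)}$. Accept if $\hat H\le\Tr[H\rho]+NZ^{-3}/2$. By
Chebyshev's inequality, this test errs with probability at most
$2^{O(Q^5)}/N$, both on $\rho$ and on every pure product state. This gives the
second bound. \qed

\textbf{Theorem 2:}
Assume Gap-ETH. There is a constant $c>0$ with the following property. Let
$\eps(n)$ be computable in time $2^{O(n)}$ and bounded away from $1$, with
$\eps(n)\ge2^{-n}$ and $\eps(n)\ge\eps(n-1)^2$ for large $n$. Then no
randomized algorithm distinguishes separable $n$-qubit states from states at
LOCC distance more than $\eps(n)$ from all separable states, in time $L^{cn}$
times a polynomial in the input length. The same holds for the trace distance.

\textbf{Proof:}
Write $L(n)=\log_2(n/\eps(n))$, so that $\log_2n\le L(n)\le2n$ and
$L(n)\le2L(n-1)$ for large $n$. Given a formula with $N$ clauses, let $n$ be the
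least integer with $n\log_2L(n)\ge C_1N$, where $C_1$ is a large constant. Then
$n\log_2L(n)=O(N)$ and $n=o(N)$.

Let $Q$ be the largest power of $A$ below $L(n)^{1/7}$. For a suitable $C_1$,
independent of $\eps$, the construction above uses at most $n$ qubits. We add
qubits in the state $\ket0$ to reach exactly $n$. If $\rho$ is not positive
semidefinite, we reject the formula.

Otherwise we use (\ref{gap}). If $\eps\le1/n$, then $L\le2\log_2(1/\eps)$, and
the first bound exceeds $\eps$. If $\eps>1/n$, then $2^{Q^6}=n^{o(1)}$, and the
second bound tends to $1$. An algorithm as in the statement would therefore
decide the formula in time $2^{O(cN)+o(N)}$. For small $c$ this contradicts
Gap-ETH. A state that is far in LOCC distance is also far in trace distance,
which gives the last claim. \qed

In summary, for $n$ particles of fixed dimension a two-way separability test
with a border of LOCC width $\eps\ge2^{-n}$ can be run in time
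$(\log(n/\eps))^{O(n)}$. Under Gap-ETH only the constant in the exponent can be
improved. The lower bound holds for every constant $\eps<1$, and the hard
states are detected by random single-qubit Pauli measurements. At
$\eps=2^{-n}$ it shows that the dependence $n^{O(n)}$ of \cite{HNW} is optimal
in trace distance as well. Our gain concerns the number of particles, and we
claim no improvement for two particles of large dimension. It remains open
whether $\mathcal A$ can be made deterministic. The complexity at constant
trace distance is also not settled: under Gap-ETH it lies between
$D^{\Omega(\log\log\log D)}$ and $D^{O(\log\log D)}$.

\end{document}
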